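\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Hom}{\mathit{Hom}}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\perm}{perm}

\newcommand{\tile}[1]{\tikz[baseline=-.6ex,scale=.42]{\draw[gray] (-.5,-.5) rectangle (.5,.5);\begin{scope}[very thick,blue]#1\end{scope}}}
\newcommand{\pipeNW}{\draw (0,.5) arc (0:-90:.5);}
\newcommand{\pipeES}{\draw (.5,0) arc (90:180:.5);}
\newcommand{\pipeH}{\draw (-.5,0)--(.5,0);}
\newcommand{\pipeV}{\draw (0,-.5)--(0,.5);}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
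\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[CSM classes of open quiver loci by row operations]{CSM classes of open quiver loci\\ by row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkin expressed the equivariant Chern--Schwartz--MacPherson (CSM) class of an equioriented type $A$ open quiver locus as a sum over chained generic pipe dreams. The original proof moves the problem to a flag variety and applies Su's restriction formula for stable envelopes. We give a direct proof, using only linear algebra and the formal properties of CSM classes. Each tile accounts for one matrix entry: a cross integrates the entry out, and a bump sends it to infinity, where it acts as the pivot of a row operation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rank conditions on a sequence of linear maps $V_0\to\cdots\to V_n$ give the universal examples of degeneracy loci. Upper bounds on the ranks of all composites define \emph{quiver loci}. Their equivariant cohomology classes were computed by Buch and Fulton \cite{BF99}, and were given positive combinatorial formulas by Knutson, Miller, and Shimozono \cite{KMS06}. Prescribing the ranks exactly defines \emph{open quiver loci}, whose natural invariants are their equivariant \emph{Chern--Schwartz--MacPherson (CSM) classes} \cite{Mac74,Ohm06}. Rim\'anyi \cite{Rim20} wrote these classes, for all Dynkin quivers, as products in a cohomological Hall algebra.

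Elkin \cite{Elk25} found a ratio formula, a pipe dream formula, and finally a \emph{chained generic pipe dream (CGPD)} formula for the CSM classes of open quiver loci. The proof uses the Zelevinsky map \cite{Zel85} to pass to Schubert cells in a flag variety, and then matches pipe dreams with the terms of Su's formula \cite{Su17}. The main input is Su's formula, which concerns stable envelopes and is transferred to CSM classes through characteristic cycles \cite{AMSS23}. The extension to arbitrary orientation in \cite{Elk26} also goes through a Zelevinsky map and Schubert cells.

Our main result is a direct proof of the CGPD formula \cite[Theorem 5.12]{Elk25}, restated here as Theorem \ref{thm:cgpd}. It needs no Zelevinsky map, Schubert cells, stable envelopes, reduced words, or Yang--Baxter equation. We introduce the matrix entries one at a time. Letting a new entry $z$ range over $\PP^1$ splits a CSM class into two terms (Lemma \ref{lem:coordinate}). One is an Euler characteristic integral over $z$, computed by looking at lines in a plane. The other lives at $z=\infty$, and is computed by one row operation, which is polynomial in $1/z$. These two terms are the cross and bump tiles. Section \ref{sec:ratio}, on which the main proof does not depend, recovers the other two formulas of \cite{Elk25}.

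Several ideas here have precedents. Generic pipe dreams are due to Knutson and Zinn-Justin \cite{KZJ25}, who also treated the case of a single map. Lemma \ref{lem:coordinate} is a CSM analogue of the geometric vertex decomposition of \cite{KMY09}, which Knutson \cite{Knu08} used to derive the AJS/Billey formula one letter at a time; see \cite{Web12} for localization of CSM classes in general. Our recursion is a local counterpart of the Aluffi--Mihalcea recursion for Schubert cells \cite{AM16}, and the case analysis in Lemma \ref{lem:plane} is the one behind Deodhar's decomposition \cite{Deo85}. The regrouping of tiles in Section \ref{sec:cgpd} is Elkin's. Our contribution is to carry out the recursion directly on quiver representations.

\section{Quiver preliminaries}

\subsection{Open quiver loci}

Let $V_i=\C^{r_i}$ for $0\le i\le n$, with elements written as row vectors, and put $V_{n+1}=0$ and $r_{n+1}=0$. Let $\Hom$ be the vector space of tuples $\phi=(\phi_1,\dots,\phi_n)$, where $\phi_i\colon V_{i-1}\to V_i$ is an $r_{i-1}\times r_i$ matrix. The \textbf{rank array} of $\phi$ lists the ranks $r_{pq}$ of the products $\phi_{p+1}\cdots\phi_q$ for $p\le q$, with $r_{pp}=r_p$. The \textbf{open quiver locus} $\Omega^\circ_\rr$ is the set of $\phi$ with rank array $\rr$. The array $\rr$ determines, and is determined by, its \textbf{lace array} $(s_{pq})_{p\le q}$ through the unitriangular system
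\begin{equation}\label{eq:lace}
r_{ij}=\sum_{p\le i,\ j\le q}s_{pq}\qquad(i\le j).
\end{equation}

The group $GL=\prod_i GL(V_i)$ acts by $\phi_i\mapsto\gamma_{i-1}\phi_i\gamma_i^{-1}$ and preserves each $\Omega^\circ_\rr$. Let $T$ be its diagonal torus, and write $H_T^*(pt)=\mathbb{Z}[x^i_a]$, where $0\le i\le n$ and $1\le a\le r_i$. The $(a,b)$ entry of $\phi_{i+1}$ has weight $x^i_a-x^{i+1}_b$.

\subsection{Chained pipe dreams}

The \textbf{chain} consists of rectangles $0,\dots,n$, placed corner to corner from northeast to southwest. Rectangle $i$ has $r_i$ rows and $r_{i+1}$ columns. Its boxes correspond to the entries of $\phi_{i+1}$, and we give each box the weight of its entry. The bottom of column $b$ in rectangle $i$ is joined to the east end of row $b$ in rectangle $i+1$.

Pipes flow west and south, follow these joins, and end on reaching the west side of a rectangle. In particular, a pipe that reaches rectangle $n$ ends there. A pipe \textbf{visits} a rectangle if it enters that rectangle through the \emph{east} side. The \textbf{rank array} of a diagram of pipes records, for $p\le q$, the number $r_{pq}$ of pipes that visit both rectangle $p$ and rectangle $q$.

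\begin{definition}
A \textbf{chained pipe dream} $D$ fills each box of the chain with a \textbf{cross} \tile{\pipeH\pipeV}, joining east to west and north to south, or a \textbf{bump} \tile{\pipeNW\pipeES}, joining north to west and east to south. Its weight is
\[
\wt(D)=\hbar^{\#\text{bumps}}\prod_{\text{crosses}}(\text{weight of the box}).
\]
Pipes that start on the east side of rectangle $0$ have \textbf{label} $0$, and pipes that start on the north side of rectangle $p-1$ have label $p$. We write $\mathcal{CPD}(\rr)$ for the set of chained pipe dreams with rank array $\rr$.
\end{definition}

A pipe with label $p$ visits consecutive rectangles beginning with $p$, or none at all. So $r_{pq}$ is the number of pipes with label at most $p$ that visit rectangle $q$.

\subsection{Words}

On the side of linear algebra, the labels will come from a filtration $F_0\subseteq F_1\subseteq\cdots$ that exhausts a vector space $U$. The \textbf{word} of an ordered basis $(v_1,\dots,v_N)$ of $U$ has as its $m$th letter the least $p$ such that
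\[
v_m\in F_p+\langle v_1,\dots,v_{m-1}\rangle .
\]
It depends on the basis only through the flag of subspaces $\langle v_1,\dots,v_m\rangle$. The vectors with letters greater than $p$ give a basis of $U/F_p$, so exactly $\dim F_p$ letters are at most $p$. Throughout, $\chi$ is the compactly supported Euler characteristic.

\begin{lemma}\label{lem:plane}
Suppose the basis $(\dots,f,u,\dots)$ has word $w$, and let $w^*$ be $w$ with the letters in the two displayed positions exchanged. For $z\in\C$, let $w(z)$ be the word of $(\dots,u-zf,f,\dots)$. Then for any word $w'$,
\[
\chi\{z\in\C: w(z)=w'\}=\begin{cases}1&\text{if }w'=w^*,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Only the two displayed letters can change. They can be computed in the plane $\Pi=(S+\langle f,u\rangle)/S$ with its induced filtration, where $S$ is the span of the earlier vectors. If this filtration jumps from $0$ straight to $\Pi$, the two letters are equal, and $w(z)=w^*$ for all $z$.

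Otherwise it jumps to a line $L$ at some index $p$, and to $\Pi$ at some $q>p$. A basis of $\Pi$ then has word $pq$ if its first vector lies in $L$, and $qp$ if not. If $f\in L$, no $u-zf$ lies in $L$, so again $w(z)=w^*$ for all $z$. If $f\notin L$, exactly one $u-zf$ lies in $L$; this $z$ gives $w^*$ and all others give $w$. Finally, $\chi(\C)=\chi(pt)=1$ and $\chi(\C\setminus pt)=0$.
\end{proof}

\section{CSM class preliminaries}

Let $M$ be a smooth quasiprojective $T$-variety. Ohmoto \cite[Theorem 1.1]{Ohm06}, extending MacPherson \cite{Mac74}, attaches an equivariant homology class to each invariant constructible function $\varphi$ on $M$. As in \cite{Elk25}, we multiply its component of complex dimension $k$ by $\hbar^k$ and apply Poincar\'e duality, obtaining $\csm(\varphi)\in H_T^*(M)[\hbar]$. For an invariant constructible set $A$ we write $\csm(A\subseteq M)$, or $\csm(A)$, for $\csm(\mathbf 1_A)$. We use four standard properties.
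\begin{enumerate}
\item[(C1)] $\csm$ is additive, and $\csm(\mathbf 1_M)=\prod_j(\beta_j+\hbar)$, where the $\beta_j$ are the equivariant Chern roots of the tangent bundle.
\item[(C2)] $\csm$ commutes with pushforward along proper equivariant maps $\pi$, where $(\pi_*\mathbf 1_A)(y)=\chi(A\cap\pi^{-1}(y))$.
\item[(C3)] $\csm$ commutes with restriction to invariant open subsets.
\item[(C4)] $\csm(A\times B\subseteq M\times N)=\csm(A\subseteq M)\times\csm(B\subseteq N)$.
\end{enumerate}
The first two are Ohmoto's theorem, and they imply the others. Indeed, by equivariant resolution of singularities, the invariant constructible functions are spanned by those of the form $\pi_*\mathbf 1_Y$ with $Y$ smooth and $\pi$ proper, and for these (C3) and (C4) are immediate. In the same way, $GL$-equivariant CSM classes restrict to $T$-equivariant ones. Since $H^*_{GL}(pt)\to H^*_T(pt)$ is injective, it suffices to work with $T$.

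For a representation $E$ of $T$, we identify $H^*_T(E)$ with $H^*_T(pt)$. In the line $\C_\alpha$ of weight $\alpha$, (C1) and (C2) give
\begin{equation}\label{eq:line}
\csm(\{0\})=\alpha,\qquad \csm(\C)=\alpha+\hbar,\qquad \csm(\C^\times)=\hbar .
\end{equation}

\begin{lemma}\label{lem:coordinate}
Let $E$ be a representation of $T$, and let $A\subseteq E\times\C_\alpha$ and $A_{\rm cross},A_{\rm bump}\subseteq E$ be invariant constructible sets. Suppose that:
\begin{enumerate}
\item[(i)] $\chi\{z:(\phi,z)\in A\}$ is $1$ for $\phi\in A_{\rm cross}$, and $0$ for all other $\phi\in E$;
\item[(ii)] there is an equivariant automorphism $(\phi,t)\mapsto(\Theta_t(\phi),t)$ of the variety $E\times\C_{-\alpha}$ such that, for $t\ne0$, we have $(\phi,1/t)\in A$ if and only if $\Theta_t(\phi)\in A_{\rm bump}$.
\end{enumerate}
Then $\csm(A)=\alpha\csm(A_{\rm cross})+\hbar\csm(A_{\rm bump})$.
\end{lemma}

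\begin{proof}
Let $\PP^1=\C_\alpha\cup\{\infty\}$, let $\xi=\csm(A\subseteq E\times\PP^1)$, and let $\pi\colon E\times\PP^1\to E$ be the projection. Multiplying the relation $[0]-[\infty]=\alpha$ in $H^*_T(\PP^1)$ by $\xi$ and pushing forward gives
\[
\xi|_0=\alpha\,\pi_*\xi+\xi|_\infty .
\]
By (C3), $\xi|_0=\csm(A\subseteq E\times\C_\alpha)$. By (C2) and (i), $\pi_*\xi=\csm(A_{\rm cross})$. In the chart $E\times\C_{-\alpha}$ at infinity, with coordinate $t=1/z$, the automorphism in (ii) carries $A$ to $A_{\rm bump}\times\C^\times$. Hence $\xi|_\infty=\hbar\csm(A_{\rm bump})$ by (C2)--(C4) and \eqref{eq:line}.
\end{proof}

\section{Computing CSM classes of open quiver loci}

\subsection{Pipe dream formula}

We first compute with crosses and bumps only.

\begin{theorem}[Chained pipe dream formula]\label{thm:cpd}
For every rank array $\rr$,
\[
\csm(\Omega^\circ_\rr\subseteq\Hom)=\sum_{D\in\mathcal{CPD}(\rr)}\wt(D).
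\]
\end{theorem}

The proof is an induction over partially filled chains. A \textbf{stage} $(i,\lambda)$ consists of an index $0\le i\le n$ and a northeast-justified set $\lambda$ of boxes in rectangle $i$. Its \textbf{border} is the lattice path from the northwest corner to the southeast corner of rectangle $i$ that separates $\lambda$ from the other boxes. The border has one vertical step in each row and one horizontal step in each column. At each stage we consider tilings and points, and attach to each a \textbf{state}, consisting of a rank array $(r_{pq})_{p\le q\le i}$ and a word indexed by the steps of the border.

A \textbf{tiling} fills rectangles $0,\dots,i-1$ and the boxes of $\lambda$ with crosses and bumps. Its weight and its rank array $(r_{pq})_{p\le q\le i}$ are defined as before. Its word lists the labels of the pipes along the border.

A \textbf{point} is an element $\phi=(\phi_1,\dots,\phi_i,\psi)$ of the vector space $E_{i,\lambda}$, where $\psi$ is an $r_i\times r_{i+1}$ matrix supported on $\lambda$. Its rank array is that of $(\phi_1,\dots,\phi_i)$. To define its word, filter $U=V_i\oplus V_{i+1}$ by
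\[
F_p=\text{the image of $V_p$ in $V_i$}\quad(p\le i),\qquad F_{i+1}=U.
\]
Let $e_j$ and $f_k$ be the standard basis vectors of $V_i$ and $V_{i+1}$. Walk along the border, writing down
\[
u_j=e_j-e_j\psi\ \text{ at the step in row $j$},\qquad f_k\ \text{ at the step in column $k$}.
\]
This gives an ordered basis of $U$, and its word is the word of $\phi$.

The points with a given state form a constructible set, being defined by rank conditions. This set is $T$-invariant, since acting on $\phi$ by $T$ moves both the filtration and the flag by the same diagonal automorphism of $U$.

\begin{proposition}\label{prop:stage}
At every stage and for every state $\sigma$, the CSM class of the set $A_\sigma\subseteq E_{i,\lambda}$ of points with state $\sigma$ is the total weight of the tilings with state $\sigma$.
\end{proposition}

\begin{example}
Take $V_0=V_1=\C^2$, write $\alpha_{jk}=x^0_j-x^1_k$, and let $z=\psi_{21}$ be the last entry introduced. With rectangle $0$ full, the basis is $(u_1,u_2,f_1,f_2)$, and the points with word $1010$ form
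\[
A=\{\psi_{12}\ne0,\ z\psi_{12}=\psi_{11}\psi_{22}\}.
\]
One stage earlier the basis is $(u_1,f_1,u_2,f_2)$, and the words $1100$ and $1010$ define
\[
A_{\rm cross}=\{\psi_{12}\neq0\},\qquad A_{\rm bump}=\{\psi_{12}=0,\ \psi_{11}\psi_{22}\ne0\}.
\]
Lemma \ref{lem:coordinate} applies, with $\Theta_t$ replacing $\psi_{12}$ by $\psi_{12}-t\psi_{11}\psi_{22}$. It gives
\[
\csm(A)=\alpha_{21}\cdot\hbar(\alpha_{11}+\hbar)(\alpha_{22}+\hbar)+\hbar\cdot\hbar^2\alpha_{12},
\]
which is the total weight of the five tilings with word $1010$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop:stage}]
At stage $(0,\emptyset)$ there is one point and one tiling, with class and weight $1$. Both have the word consisting of $r_1$ ones followed by $r_0$ zeros. Every other stage is reached by adding boxes and moving to the next rectangle.

\smallskip\noindent\emph{Adding a box.}
Suppose we pass from $\lambda$ to $\lambda^+=\lambda\cup\{(a,b)\}$, and let $\alpha$ be the weight of the new box. Then $E_{i,\lambda^+}=E_{i,\lambda}\times\C_\alpha$, with the new entry $z$ as last coordinate. The old border runs along the north and east edges of the box, and the new border along its west and south edges. Thus the ordered bases of $\phi$ and $(\phi,z)$ are
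\begin{equation}\label{eq:bases}
(\dots,f_b,\,u_a,\dots)\qquad\text{and}\qquad(\dots,u_a-zf_b,\,f_b,\dots),
\end{equation}
and the filtration and rank array do not depend on $z$.

Let $\sigma^*$ be $\sigma$ with the letters in these two positions exchanged. Placing a cross in the new box changes the state of a tiling from $\sigma^*$ to $\sigma$, and placing a bump keeps the state. So, writing $A_\sigma^+$ for the set at the new stage, we must show that
\[
\csm(A_\sigma^+)=\alpha\csm(A_{\sigma^*})+\hbar\csm(A_\sigma).
\]
We apply Lemma \ref{lem:coordinate} with $A_{\rm cross}=A_{\sigma^*}$ and $A_{\rm bump}=A_\sigma$. Hypothesis (i) is Lemma \ref{lem:plane}.

For hypothesis (ii), let $\gamma\in GL(V_i)$ be the row operation that would clear column $b$ using a pivot $1/t$ in position $(a,b)$, and let it act on $\phi$ as a change of basis:
\[
e_j\gamma=e_j-t\psi_{jb}\,e_a,\qquad
\Theta_t(\phi)=(\phi_1,\dots,\phi_{i-1},\ \phi_i\gamma^{-1},\ \gamma\psi).
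\]
(If $i=0$, only $\psi$ is present.) Since $\psi_{jb}=0$ for $j\ge a$, the matrix $\gamma$ is unipotent, and its inverse is obtained by negating $t$. Since also $\psi_{ak}=0$ for $k\le b$, the entry $(\gamma\psi)_{jk}=\psi_{jk}-t\psi_{jb}\psi_{ak}$ can differ from $\psi_{jk}$ only if $j<a$ and $k>b$. So $\gamma\psi$ is supported on $\lambda$ and has the same column $b$ as $\psi$. It follows that $\Theta_t$ is an automorphism of $E_{i,\lambda}$, polynomial in $t$, with inverse $\Theta_{-t}$. It is equivariant when $t$ has weight $-\alpha$, because $t\psi_{jb}$ then has weight $x^i_j-x^i_a$.

It remains to see that $\Theta_t(\phi)$ and $(\phi,1/t)$ have the same state when $t\neq0$. A change of basis does not affect the rank array. To compare the words, mark the data of $\Theta_t(\phi)$ with primes, and define a linear map $g\colon U\to U$ by
\[
g(v)=v\gamma\quad(v\in V_i),\qquad g(f_b)=f_b-tu_a,\qquad g(f_k)=f_k\quad(k\ne b).
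\]
The coefficient of $f_b$ in $u_j'=e_j-e_j\gamma\psi$ is $-\psi_{jb}$, so
\[
g(u'_j)=(e_j\gamma-e_j\gamma\psi)+t\psi_{jb}u_a=(u_j-t\psi_{jb}u_a)+t\psi_{jb}u_a=u_j .
\]
Thus $g$ carries the basis of $\Theta_t(\phi)$ to $(\dots,f_b-tu_a,\,u_a,\dots)$, and in particular is invertible. This basis spans the same flag as the second basis in \eqref{eq:bases} with $z=1/t$. Moreover $F'_p=F_p\gamma^{-1}$ for $p\le i$, so $g(F'_p)=F_p$ for all $p$. The two words therefore agree.

\smallskip\noindent\emph{Moving to the next rectangle.}
If $\lambda$ is all of rectangle $i<n$, the stages $(i,\lambda)$ and $(i+1,\emptyset)$ have the same points and the same tilings. By additivity, it suffices to show that the new state is obtained from the old one by the same rule for both. Let $w'$ consist of the last $r_{i+1}$ letters of the old word. The rule is that $r_{p,i+1}$ is the number of letters at most $p$ in $w'$, and that the new word is $w'$ preceded by $r_{i+2}$ copies of the letter $i+2$. For tilings this is immediate from the definitions.

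For a point, the old basis is $(u_1,\dots,u_{r_i},f_1,\dots,f_{r_{i+1}})$. The map $U\to V_{i+1}$ given by $(v,v')\mapsto v\psi+v'$ has kernel $\langle u_1,\dots,u_{r_i}\rangle$, fixes each $f_k$, and sends $F_p$ onto the image of $V_p$ in $V_{i+1}$. So $w'$ is the word of $(f_1,\dots,f_{r_{i+1}})$ with respect to these images, whose dimensions are the $r_{p,i+1}$. The new basis begins with the standard basis of $V_{i+2}$, whose vectors all get the letter $i+2$. It continues with the $f_k$, which get the word $w'$, as one sees by working modulo $V_{i+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cpd}]
At stage $(n,\emptyset)$ the points are the elements of $\Hom$, and the tilings are the chained pipe dreams. Sum Proposition \ref{prop:stage} over all states with rank array $\rr$.
\end{proof}

\subsection{Chained generic pipe dream formula}\label{sec:cgpd}

Elkin's diagrams collect the terms of Theorem \ref{thm:cpd} into groups.

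\begin{definition}[\cite{Elk25}]
A \textbf{chained generic pipe dream (CGPD)} fills the chain with crosses, bumps, \textbf{straight} tiles \tile{\pipeH}\,,\,\tile{\pipeV}\,, \textbf{elbows} \tile{\pipeNW}\,,\,\tile{\pipeES}\,, and \textbf{blanks} \tile{}\,, matching along shared edges. No pipe meets the north side of a rectangle, and one pipe enters each row of each rectangle from the east. That pipe continues a pipe from the previous rectangle if one arrives along the join, and is new otherwise. The \textbf{color} of a pipe is the last rectangle it visits, and pipes of equal color may not cross.

The weight $\wt(\delta)$ of a CGPD $\delta$ is a product over boxes, in which a box of weight $\alpha$ contributes
\[
\begin{cases}
\alpha&\text{for a cross or a straight tile,}\\
\hbar&\text{for an elbow, or a bump with pipes of different colors,}\\
\alpha+\hbar&\text{for a blank, or a bump with pipes of equal color.}
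\end{cases}
\]
The set $\mathcal{CGPD}(\rr)$ consists of the CGPDs in which, for all $p\le q$, exactly $s_{pq}$ pipes visit precisely the rectangles $p,\dots,q$. By \eqref{eq:lace}, these are the CGPDs with rank array $\rr$.
\end{definition}

\begin{theorem}[CGPD formula, {\cite[Theorem 5.12]{Elk25}}]\label{thm:cgpd}
For every rank array $\rr$,
\[
\csm(\Omega^\circ_\rr\subseteq\Hom)=\sum_{\delta\in\mathcal{CGPD}(\rr)}\wt(\delta).
\]
\end{theorem}

\begin{example}
For nonzero maps $\C\to\C^2$, with entries of weights $\alpha_1,\alpha_2$, the CGPDs are \tile{}\tile{\pipeES} and \tile{\pipeES}\tile{\pipeH}\,. Their total weight is $(\alpha_1+\hbar)\hbar+\hbar\alpha_2$, which equals $\csm(\C^2)-\csm(\{0\})=(\alpha_1+\hbar)(\alpha_2+\hbar)-\alpha_1\alpha_2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:cgpd}]
Call a diagram \emph{unrestricted} if it satisfies the definition of a CGPD except that pipes of equal color may cross. Weight it like a CGPD, but let every bump contribute $\hbar$.

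Given a chained pipe dream, erase inside each rectangle the pipes that entered it from the north. The result is an unrestricted diagram with the same rank array. The preimages of an unrestricted diagram are obtained by completing each straight tile to a cross, each elbow to a bump, and each blank to either one. Their weights add up to its weight. So by Theorem \ref{thm:cpd}, $\csm(\Omega^\circ_\rr)$ is the total weight of the unrestricted diagrams with rank array $\rr$.

In an unrestricted diagram, consider a box containing two pipes of equal color. Switching it between cross and bump exchanges the downstream parts of these pipes, which end in the same rectangle. This changes neither the rank array nor the color on any edge, so it does not change the set of such boxes either. These boxes can therefore be switched independently. Each class of diagrams related by switches contains exactly one CGPD, the one with bumps in all such boxes. Summing over the class gives each of these boxes the factor $\alpha+\hbar$, so the sum is the weight of that CGPD.
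\end{proof}

\subsection{Permutations and the ratio formula}\label{sec:ratio}

For completeness we derive the remaining two formulas of \cite{Elk25}. Put $d=r_0+\dots+r_n$. Divide $d\times d$ matrices into blocks of sizes $r_0,\dots,r_n$, numbering block rows from the top and block columns from the right. Block $(q,p)$ is the one in block row $q$ and block column $p$, and its $(a,b)$ position has weight $x^q_a-x^p_b$. Call the positions in blocks with $p\ge q+2$ \textbf{frozen}.

Let $\rho$ be the permutation matrix with identity matrices in the antidiagonal blocks $(q,q)$, written $w_0\mathbf w_0$ in \cite{Elk25}. Its length $\ell(\rho)$ is the number of positions above these blocks. Let $\perm(\rr)$ be the set of permutation matrices with $s_{pq}$ ones in block $(q,p)$ for $p\le q$, with $r_{q,q+1}$ ones in block $(q,q+1)$, and with no frozen ones.

For $v\in S_d$, let $\mathcal P(v)$ be the set of fillings of the $d\times d$ grid by crosses and bumps, with crosses only above the block antidiagonal, in which the pipe at the west end of each row $m$ meets the top in column $v(m)$. These are pipe dreams in the sense of \cite{BB93}, not necessarily reduced.

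\begin{corollary}[{\cite[Proposition 5.5]{Elk25}}]
For every rank array $\rr$,
\[
\csm(\Omega^\circ_\rr\subseteq\Hom)=\sum_{v\in\perm(\rr)}\ \sum_{D\in\mathcal P(v)}\hbar^{\ell(\rho)-\#\mathrm{crosses}}\prod_{\text{non-frozen crosses}}(\text{weight of the position}).
\]
\end{corollary}

\begin{proof}
If a filling has a frozen bump, choose one with no other bump weakly northwest of it. The permutation then has a one in that frozen position. So in the sum above, all frozen tiles are crosses.

Fillings with this property are the same as chained pipe dreams: block $(i,i+1)$ is rectangle $i$, and the bumps in the antidiagonal blocks form the joins. The ones in block $(q,p)$ correspond to the pipes with label $p$ that end on the west side of rectangle $q$. So the permutation lies in $\perm(\rr)$ exactly when the chained pipe dream has rank array $\rr$. The weights agree, and Theorem \ref{thm:cpd} applies.
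\end{proof}

Let $B_\pm\subseteq GL_d$ be the upper and lower triangular subgroups, and let $X_v^\circ=B_-\backslash B_-vB_+$ be the Schubert cell of $v$. Define
\[
\Delta=\prod_{p\ge q+2}\ \prod_{a,b}(x^q_a-x^p_b),\qquad K=\prod_i\prod_{a<b}(x^i_a-x^i_b+\hbar).
\]
The next argument is essentially Elkin's, carried out in an open chart.

\begin{proposition}[Ratio formula, cf. {\cite[Theorem 5.4]{Elk25}}]
For every rank array $\rr$,
\[
\csm(\Omega^\circ_\rr\subseteq\Hom)=\frac1{K\Delta}\sum_{v\in\perm(\rr)}\csm(X_v^\circ\subseteq B_-\backslash GL_d)\big|_\rho .
\]
\end{proposition}

\begin{proof}
Counting ones shows that the union of these cells is defined by the following conditions, for $0\le p,q\le n$. The submatrix in block rows $<q$ and block columns $>p$ vanishes if $p\ge q$, and has rank $r_{pq}+r_{p+1}+\dots+r_{q-1}$ if $p<q$.

The standard open chart at $\rho$ is parametrized by the products $LM$, where $L$ is block diagonal and upper unitriangular, and $M$ agrees with $\rho$ on and below the block antidiagonal. The factor $L$ does not affect the conditions. The vanishing conditions say that the frozen entries of $M$ are zero. If we then write $\phi_{i+1}$ for block $(i,i+1)$ of $M$, elimination with the identity blocks turns the other conditions into $\operatorname{rank}(\phi_{p+1}\cdots\phi_q)=r_{pq}$. So the union meets the chart in $\{\text{all }L\}\times\Omega_\rr^\circ\times\{0\}$. Apply (C3), (C4), and \eqref{eq:line}.
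\end{proof}

\begin{remark}
The factor $\Delta$ is the denominator $[X_{z(\Hom)}]|_\rho$ of \cite{Elk25}, since that Schubert variety is cut out in the chart by the frozen entries. The factor $K$ is not displayed there, but it is needed for the degrees to match when some $r_i\ge2$. Up to sign conventions it also occurs in Su's formula, so it cancels from the two combinatorial formulas.
\end{remark}

\begin{thebibliography}{AMSS23}

\bibitem[AM16]{AM16} P. Aluffi and L. C. Mihalcea, \emph{Chern--Schwartz--MacPherson classes for Schubert cells in flag manifolds}, Compos. Math. \textbf{152} (2016), 2603--2625.

\bibitem[AMSS23]{AMSS23} P. Aluffi, L. C. Mihalcea, J. Sch\"urmann, and C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. \textbf{172} (2023), 3257--3320.

\bibitem[BB93]{BB93} N. Bergeron and S. Billey, \emph{RC-graphs and Schubert polynomials}, Experiment. Math. \textbf{2} (1993), 257--269.

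\bibitem[BF99]{BF99} A. S. Buch and W. Fulton, \emph{Chern class formulas for quiver varieties}, Invent. Math. \textbf{135} (1999), 665--687.

\bibitem[Deo85]{Deo85} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem[Elk25]{Elk25} M. Elkin, \emph{Three formulas for CSM classes of open quiver loci}, arXiv:2511.17723.

\bibitem[Elk26]{Elk26} M. Elkin, \emph{Four formulas for CSM classes of open quiver loci in arbitrary orientation}, arXiv:2612.03952.

\bibitem[Knu08]{Knu08} A. Knutson, \emph{Schubert patches degenerate to subword complexes}, Transform. Groups \textbf{13} (2008), 715--726.

\bibitem[KMS06]{KMS06} A. Knutson, E. Miller, and M. Shimozono, \emph{Four positive formulae for type $A$ quiver polynomials}, Invent. Math. \textbf{166} (2006), 229--325.

\bibitem[KMY09]{KMY09} A. Knutson, E. Miller, and A. Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. \textbf{630} (2009), 1--31.

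\bibitem[KZJ25]{KZJ25} A. Knutson and P. Zinn-Justin, \emph{Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes}, S\'em. Lothar. Combin. \textbf{93B} (2025), Art. 27.

\bibitem[Mac74]{Mac74} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. (2) \textbf{100} (1974), 423--432.

\bibitem[Ohm06]{Ohm06} T. Ohmoto, \emph{Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. \textbf{140} (2006), 115--134.

\bibitem[Rim20]{Rim20} R. Rim\'anyi, \emph{Motivic characteristic classes in cohomological Hall algebras}, Adv. Math. \textbf{360} (2020), 106888.

\bibitem[Su17]{Su17} C. Su, \emph{Restriction formula for stable basis of the Springer resolution}, Selecta Math. (N.S.) \textbf{23} (2017), 497--518.

\bibitem[Web12]{Web12} A. Weber, \emph{Equivariant Chern classes and localization theorem}, J. Singul. \textbf{5} (2012), 153--176.

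\bibitem[Zel85]{Zel85} A. Zelevinsky, \emph{Two remarks on graded nilpotent classes}, Uspekhi Mat. Nauk \textbf{40} (1985), no. 1, 199--200.

\end{thebibliography}

\end{document}
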